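\documentclass{amsart}

\newcommand{\sgr}{{\mathfrak S}_{g}^{1/r}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\mathcal L}
\newcommand{\pc}{^{\wedge}_{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Vector bundles on spin curve moduli]{Vector bundles on the moduli of higher spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the higher-rank analogue of the Picard group problem for the moduli of $r$-spin curves of infinite genus, in the topological category. Every complex vector bundle of finite rank is a direct sum of line bundles. More generally, every principal bundle for a compact connected Lie group reduces to a maximal torus, and we classify all such bundles. The case $r=1$ is that of the moduli of curves.

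We deduce two splitting theorems for the stacks $\sgr$ of large finite genus. We also prove explicit congruences for Chern classes. These show that, for large $g$, the Chern classes of a bundle of rank at most $g/40$ are either polynomials in the Hodge class or have a coefficient with exponentially large numerator. Examples show why the hypotheses are needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is vector bundles on the stack $\sgr$ of smooth $r$-spin curves, that is, curves of genus $g$ with an $r$th root of the canonical bundle. Line bundles on this stack are well understood. Jarvis \cite{jarvis:pic} found integral relations among them, and discovered that $\pic\sgr$ has torsion when $r$ is divisible by $2$ or $3$. Randal-Williams \cite{rw:pic} computed the group for $g\ge 9$. On each component it has rank one and is independent of $g$.

Thus every line bundle belongs to a sequence of line bundles which continues through all large genera. The familiar bundles of higher rank behave differently: the ranks of the Hodge bundle, the tangent bundle, and the direct images of high powers of the root all grow with $g$. One is led to ask whether there are any bundles of \emph{fixed} rank which persist as the genus grows, other than sums of line bundles.

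We show that there are none. Topologically, every vector bundle of finite rank on the moduli space of infinite genus is a sum of line bundles, and every principal bundle for a compact connected group comes from a maximal torus (Theorem~\ref{main}). So the Picard group, together with its torsion, accounts for all of these bundles.

In finite genus, the phenomenon is still visible for ranks which are linear in $g$. If $g$ is large and $V$ has rank at most $g/40$, then each coefficient in the Chern classes of $V$ which involves one of $\kappa_2,\kappa_3,\dots$ is either zero or has numerator at least $e^{g/14}$ in absolute value (Corollary~\ref{gap}).

Our theorems apply in particular to algebraic vector bundles, and the line bundles they produce on $\sgr$ are algebraic. The splittings themselves, however, are topological. We do not prove that an algebraic bundle splits algebraically.

\subsection{Overview and Outline of the Paper}

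Section~\ref{spin} collects the facts we need about spin curves and their moduli in infinite genus. The splitting theorems are stated in Section~\ref{statements} and proved in Section~\ref{proofs}. The idea is that the Picard group defines a map from the moduli space to the classifying space of a compact abelian group. The fibre of this map is an infinite loop space which, one prime at a time, supports no bundles at all. The answers at the different primes are then matched by a density argument.

The congruences for Chern classes are proved in Section~\ref{congruences}, by an independent argument with Steenrod operations. Section~\ref{examples} contains examples.

\subsection{Previous Work}

The Picard group of the moduli of curves was determined by Harer \cite{harer} and Arbarello--Cornalba \cite{ac}. For spin curves the first relations and torsion classes are due to Cornalba \cite{cornalba} when $r=2$, and to Jarvis \cite{jarvis:pic} in general. We depend on the theorem of Madsen and Weiss \cite{mw}, and on its extension to $r$-spin curves by Randal-Williams \cite{rw:stab,rw:pic}, which uses \cite{gmtw}.

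The model for our question is the theorem of Barth--Van de Ven, Tyurin and Sato that an algebraic vector bundle on infinite projective space splits \cite{bv,tyurin,sato}. Our congruences play the role of Schwarzenberger's conditions on projective space \cite{schw}. The homotopy-theoretic tools are not ours. They are Miller's theorem \cite{miller}, Zabrodsky's method of applying it to fibrations, and the theorems of Dwyer--Zabrodsky \cite{dz} and McGibbon \cite{mcg}. Bundles on classifying spaces of tori were classified by Notbohm \cite{notbohm}, and our passage from one prime to all primes is in the spirit of that work. What is new here is the application to moduli of curves.

\subsection{Conventions and Notation}

We work over $\mathbb C$. A stack is identified with its homotopy type, and a \emph{bundle} on it is a topological bundle on that homotopy type. Every algebraic vector bundle on the stack gives one. Vector bundles are complex and of finite rank.

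We write $[A,B]$ for the set of free homotopy classes of maps, $\map_*(A,B)$ for the space of based maps, and $B\pc$ for the $p$-completion \cite{bk}. Throughout, $G$ is a compact connected Lie group, $D$ is a maximal torus, $\Lambda=\pi_1D$, and $W$ is the Weyl group.

\section{Spin Curves}\label{spin}

\subsection{Smooth Spin Curves}

Fix $r\ge1$. A smooth \emph{$r$-spin curve} is a smooth projective curve $C$ with a line bundle $\cl$ and an isomorphism $\cl^{\otimes r}\cong\omega_C$. When $g\ge2$ and $r$ divides $2g-2$, these form a smooth Deligne--Mumford stack $\sgr$, with one component if $r$ is odd and two if $r$ is even \cite{jarvis:geometry}. We let $S_g$ denote any one component, and we consider only those $g$ for which it exists.

If $\pi$ is the universal curve, put $\kappa_j=\pi_*(c_1(\omega)^{j+1})\in H^{2j}(S_g;\Z)$. The Hodge class $\lambda$ satisfies $12\lambda=\kappa_1$.

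\subsection{Spin Curves of Infinite Genus}

Let $E_r$ be the Thom spectrum of the virtual bundle $-L^{\otimes(-r)}$ over $\mathbb{CP}^\infty$, where $L$ is the universal line bundle. Let $X=X_r$ be the identity component of the infinite loop space $\Omega^\infty E_r$. The spectrum $E_r$ has one cell in each even dimension $\ge-2$, so the homotopy groups of $X$ are finitely generated. We may therefore take $X$ to be a CW complex with finite skeleta.

Let $U\in H^{-2}(E_r;\Z)$ be the Thom class and let $e=r\,c_1(L)$. The cohomology suspension of $Ue^{j+1}$ is a primitive class in $H^{2j}(X;\Z)$, again called $\kappa_j$. The Pontryagin--Thom construction gives a map
$$\alpha:S_g\longrightarrow X$$
which pulls $\kappa_j$ back to $\kappa_j$.

The same construction applies to $r$-spin surfaces with one parametrized boundary circle. On these one can increase the genus by gluing on a torus with two boundary circles. The homotopy colimit $S_\infty$ of a resulting sequence of connected moduli spaces is the \emph{moduli space of $r$-spin curves of infinite genus}. It too maps to $X$.

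\subsection{Properties of the Moduli Spaces}

The range in the following theorem is smaller than the known one, but is convenient.

\begin{theorem}[\cite{mw} for $r=1$; \cite{rw:stab,rw:pic}]\label{mwthm}
The map $S_\infty\to X$ is an isomorphism on integral homology. For $g\ge16$, the map $\alpha:S_g\to X$ is an isomorphism on integral homology in degrees at most $g/4$. The group $\pi_1X$ is finite cyclic, and
$$H^*(X;\Q)=\Q[\kappa_1,\kappa_2,\dots].$$
\end{theorem}

Let $m$ be the order of $\pi_1X$, and write
$$P:=H^2(X;\Z)=\Z x\oplus\Z/m .$$
By \cite{ac,rw:pic}, the group $P$ is the algebraic Picard group of $S_g$ for $g\ge 16$. The number $m$ divides $24$. It is $1$ when $r$ is prime to $6$, it is $4$ when $r=2$, and it is $12$ when $r=6$.

\begin{lemma}\label{extend}
Let $Y$ be simply connected.
\begin{enumerate}
\item The restriction map $[X,Y]\to[S_\infty,Y]$ is bijective.
\item If $\pi_iY=0$ for $i>k$, and $g\ge\max(16,4k+4)$, then every map $S_g\to Y$ factors through $\alpha$, up to homotopy.
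\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ is simply connected, obstruction theory applies with constant coefficients. For (1), all the groups $H^j(X,S_\infty;\pi_iY)$ vanish. For (2), the obstructions lie in $H^{i+1}(X,S_g;\pi_iY)$ with $i\le k$. These groups vanish because $H_j(X,S_g;\Z)=0$ for $j\le k+1$.
\end{proof}

\section{Vector Bundles}

\subsection{Definitions}

Since $BD=K(\Lambda,2)$, the principal $D$-bundles on $X$ are classified by $\Lambda\otimes P$. By Lemma~\ref{extend}, principal $G$-bundles on $X$ and on $S_\infty$ are the same.

\begin{defn}
For $u\in\Lambda\otimes P$, let $\xi_u$ be the $G$-bundle induced from the $D$-bundle with class $u$. We use the same name for its pullbacks to $S_\infty$ and $S_g$. The bundles $\xi_u$ are called \emph{split}.
\end{defn}

For $G=U(n)$, an element $u$ is an $n$-tuple in the Picard group, and $\xi_u$ is the direct sum of the corresponding line bundles.

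\subsection{The Splitting Theorems}\label{statements}

Our main result is the following classification.

\begin{theorem}\label{main}
Every principal $G$-bundle on $S_\infty$ is split. Moreover, $\xi_u\cong\xi_{u'}$ if and only if, for every prime $p$, the images of $u$ and $u'$ in $\Lambda\otimes P\otimes\Z_p$ lie in the same $W$-orbit.
\end{theorem}

\begin{corollary}
Every vector bundle on $S_\infty$ is a direct sum of line bundles. Every bundle of complex projective spaces with structure group $PU(n)$ is the projectivization of such a sum.
\end{corollary}

\begin{proof}
Take $G=U(n)$ or $PU(n)$. The lattice $\Lambda$ for $U(n)$ surjects onto that for $PU(n)$.
\end{proof}

In particular, suppose a vector bundle is given in each genus on the moduli of spin surfaces with one boundary circle, and each restricts to the previous one. Then all of these bundles are sums of line bundles.

The next two theorems concern a single stack $S_g$, and assume no compatibility between different genera. In the first, the rational characteristic classes are fixed in advance. In the second, they are arbitrary.

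\begin{theorem}\label{finite}
Fix $r$, $G$, an integer $d$, and a homomorphism of graded rings $\chi:H^*(BG;\Q)\to\Q[\kappa_1,\kappa_2,\dots]$. There is a $g_0$ with the following property. If $g\ge g_0$ and $\eta$ is a principal $G$-bundle on $S_g$ whose rational characteristic classes are given by $\chi$, then there is a $u\in\Lambda\otimes P$ such that $\eta$ and $\xi_u$ become isomorphic on every CW complex of dimension at most $d$ mapping to $S_g$.
\end{theorem}

\begin{theorem}\label{modN}
Fix positive integers $r$, $n$ and $N$. For all sufficiently large $g$, and for every vector bundle $V$ of rank $n$ on $S_g$, there are $x_1,\dots,x_n\in\pic S_g$ such that
$$c(V)=(1+x_1)\cdots(1+x_n)\qquad\text{in } H^*(S_g;\Z/N).$$
\end{theorem}

\subsection{Proofs of the Splitting Theorems}\label{proofs}

\subsubsection{Results from Homotopy Theory}

We use the following four results.

\begin{enumerate}
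\item[(A)] \emph{If $K$ is a connected infinite loop space with finite fundamental group, then $\map_*(K,G\pc)$ is weakly contractible.} Indeed, McGibbon \cite{mcg} shows that the $B\Z/p$-nullification of $K$ has contractible $p$-completion. The space $G\pc$ is $p$-complete, and it is $B\Z/p$-null by Miller's theorem \cite{miller}.

\item[(B)] (Zabrodsky's lemma; see \cite[\S9]{miller}.) \emph{Let $F\to A\to B$ be a fibration of connected spaces. If $Y$ is connected and $\map_*(F,Y)$ is weakly contractible, then $\map(B,Y)\to\map(A,Y)$ is a weak equivalence.}

\item[(C)] (Dwyer--Zabrodsky \cite{dz}; see also \cite[\S3]{jmo}.) \emph{For a finite $p$-group $Q$, the components of $\map(BQ,BG\pc)$ correspond to the conjugacy classes of homomorphisms $\rho:Q\to G$. The component of $\rho$ is the $p$-completed classifying space of the centralizer of $\rho$.} In particular, its fundamental group is finite.

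\item[(D)] (Sullivan \cite{sullivan}; \cite[VI.8.1]{bk}.) \emph{For a finite complex $K$, the map $[K,BG]\to\prod_p[K,BG\pc]$ is injective.}
\end{enumerate}

\subsubsection{One Prime at a Time}

Let $T=U(1)\times\Z/m$. The class $x$ and the universal cover of $X$ define a map
$$\tau:X\longrightarrow BT=K(\Z,2)\times K(\Z/m,1),$$
which is an isomorphism on $\pi_1$ and on $H^2(-;\Z)$. Let $F$ be its homotopy fibre.

\begin{lemma}\label{fibre}
For every prime $p$, the space $\map_*(F,BG\pc)$ is weakly contractible.
\end{lemma}

\begin{proof}
We first show that $F$ is a simply connected infinite loop space with finite $\pi_2$. The cokernel of the Hurewicz map $\pi_2X\to H_2(X;\Z)$ is $H_2(\Z/m;\Z)$, which is zero. Its kernel is finite, because $X$ is a loop space with finitely generated homotopy groups. So $x$ defines a surjection $\pi_2X\to\Z$ with finite kernel.

Now $F$ is the fibre of the corresponding map $\widetilde X\to K(\Z,2)$, where $\widetilde X$ is the universal cover. The space $\widetilde X$ is the infinite loop space of a spectrum whose lowest homotopy group is $\pi_2X$. Hence the surjection is realized by a map of spectra to $\Sigma^2H\Z$, and $F$ is the infinite loop space of its fibre. It is simply connected and has finite $\pi_2$, as claimed.

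It follows that (A) applies to $K=\Omega F$. The bar construction gives a filtration of $F\simeq BK$ by cofibrations, beginning with a point, whose successive quotients are $\Sigma^jK^{\wedge j}$ for $j\ge1$. Since $\Omega(BG\pc)\simeq G\pc$, we have
$$\map_*(\Sigma^jK^{\wedge j},BG\pc)\simeq\map_*\bigl(\Sigma^{j-1}K^{\wedge(j-1)},\map_*(K,G\pc)\bigr),$$
and this space is weakly contractible. By induction, the based mapping space of each stage of the filtration is weakly contractible. So is their homotopy limit, which is $\map_*(F,BG\pc)$.
\end{proof}

\begin{proposition}\label{padic}
For each prime $p$, the map
$$\Lambda\otimes P\otimes\Z_p=[X,BD\pc]\longrightarrow[X,BG\pc]$$
is surjective, and its fibres are the $W$-orbits.
\end{proposition}

\begin{proof}
By Lemma~\ref{fibre} and (B), we may replace $X$ by $BT$. Let $A\subset T$ be the discrete group of elements of $p$-power order, so that $A\cong\Z/p^\infty\times\Z/p^a$ for some $a\ge0$. The map $BA\to BT$ is an isomorphism on mod $p$ homology. We may therefore replace $BT$ by $BA$, and $\Lambda\otimes P\otimes\Z_p$ becomes $\Hom(A,D)$.

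Write $A$ as an increasing union of finite groups $A_j$. By (C), all components of the spaces $\map(BA_j,BG\pc)$ have finite fundamental group. Thus the $\lim^1$ terms in the Milnor sequence vanish, and
\begin{equation}\label{limit}
[BA,BG\pc]=\varprojlim\ \Hom(A_j,G)/G .
\end{equation}
After conjugating representatives one at a time, any element of the right side is given by a homomorphism $\rho:A\to G$.

The closure of $\rho(\Z/p^\infty)$ is a compact abelian Lie group with no nontrivial finite quotient, so it is a torus. A torus in $G$ and an element which centralizes it lie in a common maximal torus. Applying this to the image of a generator of $\Z/p^a$, we see that $\rho$ is conjugate into $D$. This proves surjectivity.

Suppose that $\rho,\rho':A\to D$ have the same image in \eqref{limit}. Two homomorphisms into $D$ which are conjugate in $G$ are conjugate under $W$. So for each $j$, some element of $W$ carries $\rho|_{A_j}$ to $\rho'|_{A_j}$. Since $W$ is finite, one element works for all $j$. Conversely, homomorphisms conjugate under $W$ clearly have the same image.
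\end{proof}

\subsubsection{All Primes Together}

The space $X$ is not a finite complex, so (D) does not apply directly. The next lemma uses the fact that the rational cohomology of $X$ is concentrated in even degrees. Let $Y_k$ denote the Postnikov section of $BG$ with homotopy groups in degrees at most $k$.

\begin{lemma}\label{hasse}
The map $[X,BG]\to\prod_p[X,BG\pc]$ is injective.
\end{lemma}

\begin{proof}
Two maps with the same image are homotopic on every skeleton of $X$, by (D). Hence they agree in $[X,Y_k]$ for every $k$. By the Milnor sequence, it suffices to show that every component of $\map(X,Y_k)$ has finite fundamental group.

This group has a finite filtration whose quotients are subquotients of the groups $H^j(X;\pi_{j+1}BG)$ with $j<k$. If $j$ is even, then $\pi_{j+1}BG$ is finite. If $j$ is odd, then $H^j(X;\Q)=0$. In both cases the cohomology group is finite.
\end{proof}

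\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{extend} we may work on $X$. The criterion for isomorphism follows from Proposition~\ref{padic} and Lemma~\ref{hasse}.

Let $\xi$ be any principal $G$-bundle on $X$. For each $p$, Proposition~\ref{padic} gives an element
$$u_p=v_p\otimes x+t_p,\qquad v_p\in\Lambda\otimes\Z_p,\quad t_p\in\Lambda\otimes(\Z/m)\otimes\Z_p,$$
which represents the image of $\xi$ in $[X,BG\pc]$. We will show that the $v_p$ lie in $\Lambda$ and are conjugate under $W$.

The ring $H^*(BG;\Q)$ consists of the $W$-invariant polynomial functions on $\Lambda\otimes\Q$. Let $f$ be such a function, homogeneous of degree $k$. The characteristic class $f(\xi)\in H^{2k}(X;\Q)$ becomes $f(v_p)x^k$ after tensoring with $\Q_p$. Since $x^k$ is rationally nonzero, the number $f(v_p)$ is rational and independent of $p$.

Now let $\ell\in\Hom(\Lambda,\Z)$. By the last paragraph, the polynomial
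$$\prod_{w\in W}\bigl(z-\ell(wv_p)\bigr)$$
belongs to $\Q[z]$ and is independent of $p$. It factors into linear factors over $\Z_p$ for every $p$. Thus its coefficients are integers, and every prime splits completely in its splitting field. By the Chebotarev density theorem that field is $\Q$, so the roots are integers.

As $\ell$ was arbitrary, each $v_p$ lies in $\Lambda$. Invariant polynomials separate the orbits of a finite group, so the $v_p$ lie in one $W$-orbit. After replacing each $u_p$ by a $W$-conjugate, we may assume that they all equal the same $v\in\Lambda$. Put
$$u=v\otimes x+\sum_{p\mid m}t_p\ \in\ \Lambda\otimes P .$$
The image of $u$ in $\Lambda\otimes P\otimes\Z_p$ is $u_p$ for every $p$. By Lemma~\ref{hasse}, we have $\xi\cong\xi_u$.
\end{proof}

\subsubsection{Finite Genus}

Both remaining theorems use an elementary fact about a tower of finite sets $\cdots\to\Sigma_{k+1}\to\Sigma_k\to\cdots\to\Sigma_{k_0}$. There is a $k_1$ such that the image of $\Sigma_{k_1}$ in $\Sigma_{k_0}$ is the image of the inverse limit. This follows from K\"onig's lemma, and includes the case in which the limit is empty.

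\begin{proof}[Proof of Theorem~\ref{finite}]
Choose integral classes $f_i\in H^{2d_i}(BG;\Z)$ which are polynomial generators of $H^*(BG;\Q)$. Let $k_0$ be larger than $d$ and all the $2d_i$. For $k\ge k_0$, the $f_i$ define a map
$$Y_k\longrightarrow\prod_iK(\Z,2d_i).$$
Its fibre has finitely many nonzero homotopy groups, and they are all finite.

Let $\Sigma_k\subset[X,Y_k]$ be the set of maps which pull each $f_i$ back to $\chi(f_i)$ in rational cohomology. This set is finite. Indeed, the torsion subgroup of $H^{2d_i}(X;\Z)$ is finite, so there are finitely many possible composites with the displayed map. Each of them has finitely many lifts, by obstruction theory.

Choose $k_1\ge k_0$ as above, and let $g_0=\max(16,4k_1+4)$. If $g\ge g_0$, then by Lemma~\ref{extend} the map $S_g\to Y_{k_1}$ given by $\eta$ extends to $X$. The extension lies in $\Sigma_{k_1}$, because $\alpha^*$ is injective in the degrees $2d_i$. Its image in $\Sigma_{k_0}$ therefore comes from $\varprojlim[X,Y_k]$, and hence from a map $X\to BG$.

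By Theorem~\ref{main}, this map classifies some $\xi_u$. Thus $\eta$ and $\xi_u$ agree in $[S_g,Y_{k_0}]$. If $K$ has dimension at most $d$, then $[K,BG]\to[K,Y_{k_0}]$ is bijective, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modN}]
By the Chinese remainder theorem we may assume that $N$ is a power of a prime $p$. There is a tower of simply connected spaces $Z_k$ under $BU(n)$ with the following properties. Each $Z_k$ has finitely many nonzero homotopy groups, all of them finite $p$-groups. The homotopy limit of the tower is $BU(n)\pc$. Finally,
$$\varinjlim H^*(Z_k;\Z/N)=H^*(BU(n);\Z/N).$$
One may take Postnikov sections of the Bousfield--Kan tower \cite[I.6, III.6]{bk}.

Choose $k_0$ so that the mod $N$ Chern classes come from $Z_{k_0}$. The sets $\Sigma_k=[X,Z_k]$ are finite, so we may choose $k_1$ as above. For large $g$, Lemma~\ref{extend} extends the map $S_g\to Z_{k_1}$ given by $V$ to $X$. The bound on $g$ does not depend on $V$.

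Hence there is a map $X\to BU(n)\pc$ whose mod $N$ Chern classes restrict to those of $V$. By Proposition~\ref{padic}, it is given by $n$ elements of $P\otimes\Z_p$. Take $x_1,\dots,x_n\in P$ congruent to these modulo $N$.
\end{proof}

\subsection{Congruences for Chern Classes}\label{congruences}

The preceding proofs give no explicit bound on the genus. For prime moduli we can give one, and it allows the rank to grow linearly with $g$.

Let $V$ be a vector bundle of rank $n$ on $S_g$, with $g\ge\max(16,8n)$. By Theorem~\ref{mwthm}, there are unique rational polynomials $C_k$, of weight $k$ when $\kappa_j$ has weight $j$, such that
$$c_k(V)=C_k(\kappa_1,\dots,\kappa_k),\qquad 1\le k\le n .$$

\begin{theorem}\label{cong}
Let $p$ be a prime which does not divide $r$ and satisfies
$$n+4\le p\le g/8-n+1 .$$
Then the coefficients of the $C_k$ are $p$-integral, and there are $a_1,\dots,a_n\in\F_p$ such that
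$$1+C_1+\dots+C_n\equiv(1+a_1\kappa_1)\cdots(1+a_n\kappa_1)\pmod p .$$
\end{theorem}

\begin{corollary}\label{gap}
There is an absolute constant $g_1$ such that the following holds for all $g\ge g_1$ and all $r$ dividing $2g-2$. Let $V$ be a vector bundle of rank at most $g/40$ on $S_g$. In any $C_k$, the coefficient of a monomial other than $\kappa_1^k$ is either zero or has numerator at least $e^{g/14}$ in absolute value.
\end{corollary}

\begin{proof}
The numerator is divisible by every prime between $g/40+4$ and $g/10$ which does not divide $r$. Since $r<2g$, the prime number theorem shows that the product of these primes is $e^{(3/40+o(1))g}$, uniformly in $r$. Finally, $3/40>1/14$.
\end{proof}

For the proof of the theorem we need some information on the cohomology of $X$ at $p$. Let $\mathcal P^1$ denote the first Steenrod power.

\begin{lemma}\label{local}
Let $p\ge n+4$ be a prime which does not divide $r$.
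\begin{enumerate}
\item In degrees at most $2n$, we have $H^*(X;\Z_{(p)})=\Z_{(p)}[\kappa_1,\dots,\kappa_n]$.
\item In $H^*(X;\F_p)$ we have $\mathcal P^1\kappa_j=j\,\kappa_{j+p-1}$. In particular, $\kappa_p=\kappa_1^p$.
\item The classes $\kappa_1,\dots,\kappa_n,\kappa_{p+1},\dots,\kappa_{p+n-1}$ satisfy no nonzero polynomial relation in $H^*(X;\F_p)$ in degrees at most $2(p+n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first $p$-torsion in the stable homotopy groups of spheres is in degree $2p-3$, and the bottom cell of $E_r$ has dimension $-2$. So the Hurewicz map of $E_r$ is a $p$-local isomorphism in degrees at most $2p-6$. Since $p$ does not divide $r$, the class $Ue^{j+1}$ generates $H^{2j}(E_r;\Z_{(p)})$. As $2n+1\le2p-6$, the map
$$(\kappa_1,\dots,\kappa_n):X\longrightarrow\prod_{j=1}^nK(\Z,2j)$$
is an isomorphism on $p$-local homotopy groups in degrees at most $2n+1$, and is onto in higher degrees. The $p$-local cohomology of the target is polynomial on the fundamental classes in degrees at most $2p$. This proves (1).

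(2) The class $U$ is the Thom class of the negative of a line bundle with Euler class $-e$, so $\mathcal P^1U=-Ue^{p-1}$. The Cartan formula gives $\mathcal P^1(Ue^{j+1})=j\,Ue^{j+p}$. Cohomology suspension commutes with $\mathcal P^1$, which gives the formula. On a class of degree $2$, the operation $\mathcal P^1$ is the $p$th power.

(3) The natural map $E_r\to E_1$ is an isomorphism on $p$-local cohomology, so we may assume that $r=1$. Galatius, Madsen and Tillmann \cite{gmt} computed the divisibility of $\kappa_j$ in integral cohomology modulo torsion. By their theorem, $\kappa_j$ is not divisible by the odd prime $p$ unless $p-1$ divides $j+1$. Hence
$$\kappa_1,\dots,\kappa_n,\ \kappa_p,\dots,\kappa_{p+n-1}$$
are nonzero primitive elements, of distinct even degrees, in the Hopf algebra $H^*(X;\F_p)$. The monomials in such elements with all exponents less than $p$ are linearly independent \cite[\S6]{mm}.

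Now take a monomial of degree at most $2(p+n-1)$ in the classes listed in (3). Only the exponent of $\kappa_1$ can reach $p$, and it is less than $2p$. If it is at least $p$, replace $\kappa_1^p$ by $\kappa_p$. Distinct monomials become distinct members of the linearly independent set above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cong}]
We have $2(p+n-1)\le g/4$. So Lemma~\ref{local} applies to $S_g$ in all the degrees which occur below. Part (1) shows that the $C_k$ are $p$-integral, and that $c_k(V)=C_k(\kappa_1,\dots,\kappa_k)$ holds in mod $p$ cohomology. By part (2),
$$\mathcal P^1c_k(V)=\frac{\partial C_k}{\partial\kappa_1}\,\kappa_1^p+\sum_{j=2}^kj\,\frac{\partial C_k}{\partial\kappa_j}\,\kappa_{j+p-1}.$$
On the other hand, $\mathcal P^1c_k(V)$ is pulled back from $BU(n)$. It is therefore a polynomial in $c_1(V),\dots,c_n(V)$, and hence in $\kappa_1,\dots,\kappa_n$. By part (3), we have $\partial C_k/\partial\kappa_j\equiv0$ for all $j\ge2$. Since $k<p$, this means that $C_k$ is a multiple of $\kappa_1^k$ modulo $p$.

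We can thus write $1+\sum C_k\equiv\prod(1+a_i\kappa_1)$ with $a_i\in\overline{\F}_p$. It remains to show that $a_i\in\F_p$. Let $s_k$ be the $k$th power sum of the Chern roots of $V$. Then $s_k=(\sum a_i^k)\kappa_1^k$ for every $k$, and $\mathcal P^1s_k=k\,s_{k+p-1}$. For $1\le k\le n$, part (3) gives $\kappa_1^{k+p-1}\ne0$. Hence
$$\sum_{i=1}^na_i^k\,(a_i^{p-1}-1)=0,\qquad 1\le k\le n .$$
Group together the equal nonzero values of the $a_i$. By the Vandermonde determinant, a value $a\neq 0$ which occurs $\nu$ times satisfies $\nu(a^{p-1}-1)=0$. Since $\nu\le n<p$, we conclude that $a\in\F_p$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Rank Two}

Let $V$ have rank two, with rational Chern classes $c_1=a\lambda$ and $c_2=b\lambda^2+c\,\kappa_2$. Let $p$ be any prime with $7\le p\le g/8-1$ which does not divide $r$. Theorem~\ref{cong} says that $c\equiv0$ and that $a^2-4b$ is a square modulo $p$.

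One cannot conclude that $c=0$. The coarse moduli space of $S_g$ has the homotopy type of a finite complex, and a nonzero multiple of $\kappa_2$ comes from an integral class on it. The obstructions to lifting a map through the Postnikov tower of $BSU(2)\to K(\Z,4)$ have finite coefficients. Any class of positive degree on $K(\Z,4)$ with finite coefficients is killed by a suitable multiplication map. Applying this to finitely many stages of the tower, we obtain a topological bundle of rank two on $S_g$ with $c_1=0$ and $c_2$ a nonzero multiple of $\kappa_2$.

For $g\ge16$ this bundle is not a sum of line bundles, even on the $5$-skeleton. So the characteristic classes must be fixed in Theorem~\ref{finite}, and both alternatives in Corollary~\ref{gap} occur.

\subsection{The Hodge Bundle}

The Hodge bundle $\pi_*\omega$ has rank $g$. Grothendieck--Riemann--Roch gives
$$c_3(\pi_*\omega)=\frac{\lambda^3}{6}-\frac{\kappa_3}{360}.$$
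Thus the bound on the rank in Corollary~\ref{gap} is best possible up to a constant factor.

\subsection{The Cases $r=1$, $r=2$ and $r=6$}

For $r=1$, every vector bundle on $S_\infty$ is uniquely a sum of powers of the Hodge line bundle. For $r=2$ we have $P\cong\Z\oplus\Z/4$, which embeds in $P\otimes\Z_2$. So the decomposition into line bundles is again unique up to order.

For $r=6$, both kinds of torsion found in \cite{jarvis:pic} are present, and uniqueness fails. Let $\cl_2$ and $\cl_3$ be line bundles of orders $4$ and $3$. At each prime one of the two becomes trivial, so Theorem~\ref{main} gives a topological isomorphism
$$\cl_2\oplus\cl_3\ \cong\ \mathcal O\oplus(\cl_2\otimes\cl_3).$$

\section*{Conclusion}

In infinite genus, the Picard group of the moduli of $r$-spin curves determines all of its topological vector bundles, and all of its principal bundles with compact connected structure group. In finite genus, a bundle of small rank whose Chern classes do not come from the Picard group must have very large coefficients.

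Two questions remain open. One is whether an algebraic bundle with fixed rank and Chern classes on $\sgr$ is an iterated extension of algebraic line bundles once $g$ is large. The other is what the corresponding statements should be on the compactification by stable spin curves.

\begin{thebibliography}{99}

\bibitem{ac} E.~Arbarello and M.~Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology \textbf{26} (1987), 153--171.

\bibitem{bv} W.~Barth and A.~Van de Ven, \emph{A decomposability criterion for algebraic $2$-bundles on projective spaces}, Invent. Math. \textbf{25} (1974), 91--106.

\bibitem{bk} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{cornalba} M.~Cornalba, \emph{A remark on the Picard group of spin moduli space}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. \textbf{2} (1991), 211--217.

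\bibitem{dz} W.~Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

\bibitem{gmt} S.~Galatius, I.~Madsen and U.~Tillmann, \emph{Divisibility of the stable Miller--Morita--Mumford classes}, J. Amer. Math. Soc. \textbf{19} (2006), 759--779.

\bibitem{gmtw} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem{harer} J.~Harer, \emph{The second homology group of the mapping class group of an orientable surface}, Invent. Math. \textbf{72} (1983), 221--239.

\bibitem{jmo} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I}, Ann. of Math. \textbf{135} (1992), 183--226.

\bibitem{jarvis:geometry} T.~J. Jarvis, \emph{Geometry of the moduli of higher spin curves}, Internat. J. Math. \textbf{11} (2000), 637--663.

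\bibitem{jarvis:pic} T.~J. Jarvis, \emph{The Picard group of the moduli of higher spin curves}, New York J. Math. \textbf{7} (2001), 23--47.

\bibitem{mw} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007), 843--941.

\bibitem{mcg} C.~A. McGibbon, \emph{Infinite loop spaces and Neisendorfer localization}, Proc. Amer. Math. Soc. \textbf{125} (1997), 309--313.

\bibitem{miller} H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{mm} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{notbohm} D.~Notbohm, \emph{Maps between classifying spaces}, Math. Z. \textbf{207} (1991), 153--168.

\bibitem{rw:pic} O.~Randal-Williams, \emph{The Picard group of the moduli space of $r$-Spin Riemann surfaces}, Adv. Math. \textbf{231} (2012), 482--515.

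\bibitem{rw:stab} O.~Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. \textbf{7} (2014), 155--186.

\bibitem{sato} E.~Sato, \emph{On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties}, J. Math. Kyoto Univ. \textbf{17} (1977), 127--150.

\bibitem{schw} R.~L.~E. Schwarzenberger, Appendix One to F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem{sullivan} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem{tyurin} A.~N. Tyurin, \emph{Vector bundles of finite rank over infinite varieties}, Math. USSR-Izv. \textbf{10} (1976), 1187--1204.

\end{thebibliography}

\end{document}
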